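\documentclass[12pt]{amsart}
\usepackage{fullpage,mathtools,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}
\title{A short proof of the converse theorem without root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Booker's converse theorem \cite{booker}, in
which the character twists may have arbitrary root numbers and arbitrary
poles. Divided differences dispose of the poles, and a comparison of two
prime moduli disposes of the root numbers.
\end{abstract}
\maketitle

\section{Introduction}
Hecke \cite{hecke} showed that modular forms of small level can be
recognized from a single functional equation, and Weil \cite{weil}
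reached all levels by adding functional equations for twists by Dirichlet
characters. Weil required the twists to be entire, with root numbers
given by an explicit formula. Both conditions can be hard to check, and
both have proved to be unnecessary. Booker and Krishnamurthy \cite{bk}
allowed the nontrivial twists to have poles, and Booker \cite{booker}
then used an Euler product to remove the condition on the root numbers as
well.

Our purpose is to give a simpler proof of the latter result. Fix a
positive integer $k$ and put $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. We say
that a Dirichlet series $L(s)$ \emph{has a functional equation of level
$M$} if its completion $\Lambda(s)=\Gamma_\C(s+\frac{k-1}2)L(s)$ extends
meromorphically to $\C$ and
\begin{equation}\label{eq:fe}
\Lambda(s)=\epsilon M^{\frac12-s}\overline{\Lambda(1-\bar s)}
\end{equation}
for some constant $\epsilon$. This definition places no restriction on
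$\epsilon$, or on the poles or growth of $\Lambda$.

\begin{theorem}[{Booker \cite[Theorem~1.1]{booker}}]\label{thm}
Let $\xi$ be a character modulo $N$ with $\xi(-1)=(-1)^k$. Consider a
Dirichlet series
\begin{equation}\label{eq:ep}
L(s)=\sum_{n=1}^\infty\lambda_nn^{-s}
=\prod_p\bigl(1-\lambda_pp^{-s}+\xi(p)p^{-2s}\bigr)^{-1}
\end{equation}
in which $\lambda_n=O(\sqrt n)$, and
$\overline{\lambda_p}=\overline{\xi(p)}\lambda_p$ for all primes
$p\nmid N$. Assume that:
\begin{itemize}
\item[(a)] $\sum\lambda_n\chi(n)n^{-s}$ has a functional equation of
level $Nq^2$ whenever $\chi$ is a primitive character whose conductor
$q\ge1$ is coprime to $N$;
\item[(b)] the completion $\Lambda(s)$ of $L(s)$, multiplied by some
nonzero polynomial, is entire of finite order.
\end{itemize}
Then either
\begin{itemize}
\item[(i)] $k=1$ and $\lambda_n=\sum_{d\mid n}\xi_1(n/d)\xi_2(d)$ for all
$n$, where $\xi_1,\xi_2$ are primitive characters of conductors $N_1,N_2$
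with $N_1N_2=N$ and $\xi_1\xi_2=\xi$; or
\item[(ii)] the numbers $\lambda_nn^{\frac{k-1}2}$ are the Fourier
coefficients of a normalized Hecke eigenform in
$S_k^{\rm new}(\Gamma_0(N),\xi)$.
\end{itemize}
\end{theorem}

The proof in \cite{booker} starts by extracting from the proof of
\cite[Theorem~1.1]{bk} that the twists of prime conductor are entire of
finite order. It then shows that every residue class modulo a prime
$q\nmid N$ contains an $n$ with $\lambda_n\ne0$, deduces invariance under
$\Gamma_1(N)$, passes to $\Gamma_0(N)$, and identifies the form by
extending Li's newform criterion to Eisenstein series. If $\Lambda$ has
poles, all of this is applied to a twist, which must afterwards be
undone. Agarwal and Krishnamurthy \cite{ak} have recently adapted
Booker's treatment of the root numbers to global fields. They assume that
the twists are entire, and they too must produce nonvanishing
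coefficients.

Here we never prove that the twists are entire, and we need neither
nonvanishing in residue classes nor the group $\Gamma_1(N)$. Three
observations replace those steps. In describing them, we write $f$ for
the candidate modular form and $\gamma$ for a matrix under which it
should transform.
\begin{enumerate}
\item The poles of $\Lambda$ can be cancelled at the outset by a
Dirichlet polynomial. This raises the level and changes the root numbers,
but the root numbers were arbitrary anyway, and the level is easily
recovered at the end.
\item The functional equations describe the Mellin transforms of
$f|\gamma$ along a convergent sequence of vertical lines. A divided
difference across these lines decays fast enough that Mellin inversion
applies with no shift of contour, so no pole is ever met. In the limit,
a high derivative of $f|\gamma$ is periodic.
\item Apart from a polynomial, $f|\gamma$ is then obtained from $f$ by
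multiplying the Fourier coefficients by a function of period $q$, and $q$
may be any large prime in a certain progression. Two such primes, one
congruent to $1$ modulo the other, and one use of the Hecke recursion
show that the multiplier can be taken to be constant.
\end{enumerate}
Hypothesis (a) will be used only when $q$ is $1$ or a prime.

Several ingredients come from earlier work. The use of Euler products in
converse theorems of this kind goes back to Conrey and Farmer \cite{cf}.
Lemma~\ref{lem:twist} is Weil's matrix computation in the form given to
it by Booker, who found the periodic multiplier in (3); the identity for
Ramanujan sums in its proof is from \cite{workshop} and
\cite[Lemma~2.1]{booker}. Our exclusion of Eisenstein series of weight
$k\ge2$ is also Booker's. The idea of combining several additive twists
so that their leading terms cancel is that of \cite{bk}, where it is
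applied to expansions of Mellin transforms in order to locate their
poles. Lemma~\ref{lem:rigid} is a well-known argument; compare
\cite[Lemme~4.9]{deligne-serre} and \cite{murty}. All of these are proved
below. Beyond basic analysis, we quote only Dirichlet's theorem, Hecke's
theorem, and some standard facts about modular forms, each stated where
it is needed.

\section{Lemmas}
Let $z=x+iy$ range over the upper half-plane $\H$, and put
$e(z)=e^{2\pi iz}$. For a function $u$ on $\H$, a matrix
$\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in
\mathrm{SL}_2(\Z)$ and a positive integer $M$, set
$$
(u|\gamma)(z)=(cz+d)^{-k}u\Bigl(\frac{az+b}{cz+d}\Bigr),\qquad
(u|W_M)(z)=\bigl(\sqrt Mz\bigr)^{-k}u\Bigl(\frac{-1}{Mz}\Bigr),
$$
and let $\M u(s)=\int_0^\infty u(iy)y^{s-1}\,dy$.

By a \emph{Fourier series} we always mean a function
$F(z)=\sum_{n\ge1}a_ne(nz)$ with $a_n=O(n^A)$ for some $A\ge0$. It decays
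exponentially as $y\to\infty$, and $\M F(s)$ converges absolutely to
$(2\pi)^{-s}\Gamma(s)\sum a_nn^{-s}$ for $\Re(s)>A+1$. We write
$\bar F(z)=\sum\overline{a_n}e(nz)$, and
$F_\phi(z)=\sum a_n\phi(n)e(nz)$ for periodic $\phi:\Z\to\C$.

If $u$ is holomorphic on $\H$ and $F$ is a Fourier series, we write
$$
u\sim F
$$
when $\M u$ converges absolutely in some left half-plane, and $\M u$ and
$\M F$ continue to the same meromorphic function on $\C$. This relation
respects linear combinations. A given $u$ is related to at most one $F$,
because a Dirichlet series determines its coefficients.

The substitution $y\mapsto1/(My)$ gives
$\M(\bar F|W_M)(s)=i^{-k}M^{\frac k2-s}\M\bar F(k-s)$. Thus, for the
Dirichlet series $\sum a_nn^{-s-\frac{k-1}2}$, the functional equation
\eqref{eq:fe} says precisely that
\begin{equation}\label{eq:sim}
i^k\epsilon\,\bar F|W_M\sim F.
\end{equation}
If the completed series is entire of finite order, then it is bounded in
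vertical strips by Phragm\'en--Lindel\"of, and Hecke's theorem
\cite[Theorem~4.3.5]{miyake} states that the two sides of \eqref{eq:sim}
are equal.

From now on, $L$ satisfies the hypotheses of Theorem~\ref{thm}. Let
$\rho_1,\dots,\rho_t$, with $t\ge0$, be the poles of $\Lambda$, repeated
according to multiplicity. Define $B$, $N'$ and
$f(z)=\sum_{n\ge1}f_ne(nz)$ by
$$
B(s)=\prod_{j=1}^t\bigl(1-6^{\rho_j-s}\bigr),\qquad N'=6^tN,\qquad
\sum_{n=1}^\infty f_nn^{-s-\frac{k-1}2}=B(s)L(s).
$$
(We use $6$ because it is not a prime power.) Then $f_1=1$ and
$f_n=O(n^{k/2})$. Multiplication by $B$ does not disturb the Euler factor
at a prime $q\nmid6N$, so for such $q$ we have
$f_q=\lambda_qq^{\frac{k-1}2}$ and
\begin{equation}\label{eq:hecke}
f_{qn}=f_qf_n-\xi(q)q^{k-1}f_{n/q}\quad(n\ge1),\qquad
\overline{f_q}=\overline{\xi(q)}f_q,
\end{equation}
where $f_{n/q}=0$ if $q\nmid n$.

\begin{lemma}\label{lem:fricke}
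There is a constant multiple $g$ of $\bar f$ such that $g|W_{N'}=f$. If
$\chi$ is a nontrivial character modulo a prime $q\nmid6N$, then
$g_{\bar\chi}|W_{N'q^2}\sim\eta_\chi f_\chi$ for some constant
$\eta_\chi$.
\end{lemma}
\begin{proof}
Let $\chi$ be as stated, or else the character of modulus $q=1$. The
twist of $B$ by $\chi$ is $B_\chi(s)=\prod_j(1-\chi(6)6^{\rho_j-s})$. By
the functional equation of $\Lambda$, the map $\rho\mapsto1-\bar\rho$
permutes the $\rho_j$, so
$$
\overline{B_\chi(1-\bar s)}
=\prod_j\bigl(1-\overline{\chi(6)}6^{s-\rho_j}\bigr)
=6^{ts}B_\chi(s)\prod_j\bigl(-\overline{\chi(6)}6^{-\rho_j}\bigr).
$$
Together with (a), this shows that the twist of $BL$ by $\chi$ has a
functional equation of level $N'q^2$. For $q=1$ its completion $B\Lambda$
is entire of finite order, by (b), and Hecke's theorem gives the first
assertion. The second is \eqref{eq:sim} for $F=f_\chi$.
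\end{proof}

\begin{lemma}\label{lem:twist}
Let $\gamma=\begin{psmallmatrix}q&b\\c&d\end{psmallmatrix}\in
\Gamma_0(N')$, where $q\nmid6N$ is prime. Then
$$
(f|\gamma)(z-b/q)\sim f_\phi(z)
$$
for some function $\phi$ of period $q$ with $\phi(0)=\xi(d)$.
\end{lemma}
\begin{proof}
Put $m=-c/N'$, which is coprime to $q$, and $\alpha(n)=e(mn/q)$. Since
$f=g|W_{N'}$,
\begin{align*}
(f|\gamma)(z-b/q)&=(cz+1/q)^{-k}f\Bigl(\frac{qz}{cz+1/q}\Bigr)\\
&=\bigl(\sqrt{N'}qz\bigr)^{-k}g\Bigl(\frac mq-\frac1{N'q^2z}\Bigr)
=(g_\alpha|W_{N'q^2})(z).
\end{align*}
Let $c_q(n)$ be the Ramanujan sum, equal to $q-1$ if $q\mid n$ and to
$-1$ otherwise. The function $\alpha-c_q/(q-1)$ on $\Z/q\Z$ vanishes at
$0$ and has sum zero, so it is a linear combination
$\sum\beta_\chi\bar\chi$ of the nontrivial characters modulo $q$. These
are covered by Lemma~\ref{lem:fricke}. As for $c_q$, the relations
\eqref{eq:hecke} give
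\begin{align*}
f_{c_q}(z)&=-f(z)+qf_q\,f(qz)-\xi(q)q^kf(q^2z),\\
g_{c_q}(z)&=-g(z)+\overline{\xi(q)}qf_q\,g(qz)
-\overline{\xi(q)}q^kg(q^2z).
\end{align*}
The operator $W_{N'q^2}$ sends $g(q^jz)$ to $q^{(1-j)k}f(q^{2-j}z)$, and
therefore $g_{c_q}|W_{N'q^2}=\overline{\xi(q)}f_{c_q}$. This function
decays rapidly at both ends of the imaginary axis, so its Mellin
transform is entire and we may replace $=$ by $\sim$. The lemma follows
with
$$
\phi=\overline{\xi(q)}\frac{c_q}{q-1}+\sum\beta_\chi\eta_\chi\chi,
$$
since $\phi(0)=\overline{\xi(q)}$ and $qd\equiv1\pmod N$.
\end{proof}

The next lemma takes the place of Hecke's theorem when nothing is known
about the poles or growth of the Mellin transforms.

\begin{lemma}\label{lem:dd}
Let $A\ge0$, and let $h$ be holomorphic on $\H$ with
$h(z)=O(|z|^A+y^{-A})$. Let $x_1,x_2,\dots$ be distinct real numbers with
a finite limit $x_\infty$. Suppose that $h(z+x_j)\sim F_j(z)$ for each
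$j$, where $F_j$ is a Fourier series with coefficients $O_j(n^A)$. Then
there is a polynomial $R$ such that
$$
h(z)=R(z)+F_j(z-x_j)\quad\text{for all }j.
$$
\end{lemma}
\begin{proof}
Fix an integer $r>2A+1$. For $m\ge1$ let $J=\{m,\dots,m+r\}$, put
$\kappa_j=\prod_{l\in J\setminus\{j\}}(x_j-x_l)^{-1}$, and form the
divided difference
\begin{equation}\label{eq:dd}
\Delta_m(z)=\sum_{j\in J}\kappa_jh(z+x_j)
=\frac1{2\pi i}\oint_{|w-x_\infty|=y/2}
\frac{h(z+w)\,dw}{\prod_{j\in J}(w-x_j)}.
\end{equation}
The second equality is the residue theorem, and holds as soon as the
circle encloses the points $x_j$, $j\in J$. By linearity
$\Delta_m\sim G_m$, where $G_m=\sum_{j\in J}\kappa_jF_j$.

First fix $m$ and let $y\to\infty$ in \eqref{eq:dd}. We get
$\Delta_m(iy)=O(y^{A-r})$, so $\M\Delta_m$ converges absolutely for
$\Re(s)<r-A$. (At $y=0$, convergence in a left half-plane implies
convergence for all $s$.) On the other hand, $\M G_m$ converges
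absolutely for $\Re(s)>A+1$. The two half-planes overlap, and the two
integrals agree on the overlap because they represent the same
meromorphic function. By uniqueness for the Mellin transform,
$\Delta_m=G_m$ on the imaginary axis, and hence on $\H$. In particular,
$\Delta_m$ has period $1$.

Now fix $z$ and let $m\to\infty$ in \eqref{eq:dd}. We get
$\Delta_m(z)\to h^{(r)}(z+x_\infty)/r!$, so $h^{(r)}$ has period $1$. By
Cauchy's estimate, $h^{(r)}(z)=O(y^{A-r}+y^{-A-r})$ for $0\le x\le1$. Its
$n$th Fourier coefficient $\int_0^1h^{(r)}(z)e(-nz)\,dx$ therefore
vanishes for $n\le0$ (let $y\to\infty$) and is $O(n^{A+r})$ for $n\ge1$
(take $y=1/n$). Integrating $r$ times, we find that $h=R+H$, with $R$ a
polynomial and $H$ a Fourier series.

Finally, fix $j$ and write $R(x_j+iy)=\sum_lb_ly^l$. The function
$$
\int_0^1h(x_j+iy)y^{s-1}\,dy+\int_1^\infty H(x_j+iy)y^{s-1}\,dy
-\sum_l\frac{b_l}{s+l}
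$$
is meromorphic on $\C$. It equals the Mellin transform of $h(z+x_j)$ far
to the left, and that of $H(z+x_j)$ far to the right. Thus
$h(z+x_j)\sim H(z+x_j)$, which forces $H(z+x_j)=F_j(z)$.
\end{proof}

Our last lemma will serve to identify $L$ once $f$ is known to be
modular.

\begin{lemma}\label{lem:rigid}
For $i=1,2$, let $L_i(s)=\prod_pE_{i,p}(p^{-s})^{-1}$ be a Dirichlet
series with a functional equation of level $M_i$, where the $E_{i,p}$ are
polynomials with constant term $1$. Suppose that $E_{1,p}=E_{2,p}$ for
all but finitely many $p$, and that no $E_{i,p}(p^{-s})$ has a zero with
$\Re(s)\ge\frac12$. Then $L_1=L_2$ and $M_1=M_2$.
\end{lemma}
\begin{proof}
The ratio $D=L_1/L_2$ is a finite product of factors
$E_{2,p}(p^{-s})/E_{1,p}(p^{-s})$, so it has no zeros or poles with
$\Re(s)\ge\frac12$. It satisfies
$D(s)=\epsilon(M_1/M_2)^{\frac12-s}\overline{D(1-\bar s)}$ for some
$\epsilon\ne0$, and hence has none at all. As it is a quotient of entire
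functions of order at most $1$, Hadamard's theorem gives $D(s)=e^{as+b}$.
But $D(s)\to1$ as $s\to+\infty$, so $D=1$, and its functional equation
then gives $M_1=M_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}
We show first that $f$ is modular of level $N'$. Let
$\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N')$
with $c\ne0$, and put $h=f|\gamma$. From $f(z)=O(y^{-\frac k2-1})$ we get
$h(z)=O(|cz+d|^2y^{-\frac k2-1})$, so $h$ satisfies the growth condition
of Lemma~\ref{lem:dd} with $A=k+3$.

Let $\cP$ be the set of primes $q>3$ with $q\equiv a\pmod c$. It is
infinite by Dirichlet's theorem, and its members are coprime to $c$,
hence to $6N$. For $q\in\cP$, left multiplication by a power of
$\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ turns $\gamma$ into a
matrix $\begin{psmallmatrix}q&b_q\\c&d\end{psmallmatrix}$ without
changing $h$. Lemma~\ref{lem:twist} therefore gives
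$$
h(z+x_q)\sim f_{\phi_q}(z),\qquad\text{where}\quad
x_q=-\frac{b_q}q=-\frac dc+\frac1{cq},
$$
and $\phi_q$ has period $q$ with $\phi_q(0)=\xi(d)$. The $x_q$ are
distinct and tend to $-d/c$. By Lemma~\ref{lem:dd}, there is a polynomial
$R$ such that $h(z)=R(z)+f_{\phi_q}(z+b_q/q)$ for all $q\in\cP$. Thus
$h-R-\xi(d)f$ is a Fourier series, and its coefficients $\delta_n$
satisfy
\begin{equation}\label{eq:delta}
\delta_n=\theta_q(n)f_n\quad\text{for all }n\ge1\text{ and all }q\in\cP,
\end{equation}
where $\theta_q(n)=\phi_q(n)e(nb_q/q)-\xi(d)$ has period $q$ and vanishes
at $0$.

Pick any $\ell\in\cP$. Since $\ell\nmid c$, Dirichlet's theorem provides
a prime $q\in\cP$ with $q\equiv1\pmod\ell$. For every $n$ we then have
$\theta_\ell(n)=\theta_\ell(qn)=\theta_\ell(q^2n)$. So \eqref{eq:hecke},
together with \eqref{eq:delta} for the prime $\ell$, yields
$$
\delta_{q^2n}=f_q\delta_{qn}-\xi(q)q^{k-1}\delta_n.
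$$
But $\delta_{q^2n}=\delta_{qn}=0$, by \eqref{eq:delta} for the prime $q$.
Hence $\delta_n=0$ for all $n$, that is, $f|\gamma=\xi(d)f+R$.

In the same way, $f|\gamma^{-1}=\xi(a)f+R_1$ for some polynomial $R_1$.
Applying $\gamma$ to this equation gives $\xi(a)R=-R_1|\gamma$. The
right-hand side tends to $0$ as $z\to i\infty$, because $c\ne0$ and
$k\ge1$. Hence $R=0$ and $f|\gamma=\xi(d)f$. This identity also holds
when $c=0$, since $\xi(-1)=(-1)^k$. Given this transformation law,
polynomial growth of the $f_n$ implies holomorphy at every cusp
\cite[Proposition~1.2.4]{ds}. We conclude that
$$
f\in M_k(\Gamma_0(N'),\xi).
$$

To identify $L$, we recall the structure of this space. Let $\omega$ be a
character modulo $M$ with $\omega(-1)=(-1)^k$. Call
$L^*(s)=\sum\mu_nn^{-s}$ a \emph{primitive series} of level $M$ and
character $\omega$ if it is of one of two types:
\begin{itemize}
\item \emph{cuspidal}: $\sum\mu_nn^{\frac{k-1}2}e(nz)$ is a normalized
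Hecke eigenform in $S_k^{\rm new}(\Gamma_0(M),\omega)$;
\item \emph{Eisenstein}:
$L^*(s)=L(s+\frac{k-1}2,\xi_1)L(s-\frac{k-1}2,\xi_2)$, where
$\xi_1,\xi_2$ are primitive characters of conductors $N_1,N_2$, with
$N_1N_2=M$ and $\xi_1\xi_2=\omega$.
\end{itemize}
In both cases $L^*(s)=\prod_p(1-\mu_pp^{-s}+\omega(p)p^{-2s})^{-1}$. We
use two standard facts.
\begin{itemize}
\item[(F1)] The space $M_k(\Gamma_0(N'),\xi)$ has a basis of forms
$\sum_{n\ge0}a_ne(nz)$, for each of which
$\sum_{n\ge1}a_nn^{-s-\frac{k-1}2}$ is a Dirichlet polynomial times a
primitive series $L^*$ of level dividing $N'$. For $p\nmid N'$ we have
$\omega(p)=\xi(p)$, and the form is an eigenvector of $T_p$ with
eigenvalue $\mu_pp^{\frac{k-1}2}$. This is the usual basis of dilated
newforms and Eisenstein series; see
\cite[Theorems~4.5.2, 4.6.2, 4.8.1, 5.8.3 and Proposition~5.2.3]{ds}.
\item[(F2)] If $L^*$ is cuspidal or $k=1$, then $L^*$ has a functional
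equation of level $M$, and $\mu_n=O(n^{3/10})$. In particular, its Euler
factors have no poles with $\Re(s)\ge\frac12$. For cusp forms, see
\cite[Theorems~4.3.5 and 4.6.15]{miyake} for the functional equation and
\cite{rankin} for the bound (any exponent below $\frac12$ would do). For
Eisenstein series of weight $1$, multiply the functional equations of the
two Dirichlet $L$-functions, one even and one odd, and use the divisor
bound.
\end{itemize}

Expand the nonzero form $f$ in the basis of (F1). By \eqref{eq:hecke},
$T_pf=f_pf$ for $p\nmid6N$. So every $L^*$ that occurs in the expansion
has $\mu_p=\lambda_p$, and hence the same Euler factor as $L$, at every
$p\nmid6N$.

No such $L^*$ can be Eisenstein if $k\ge2$. Otherwise we would have
$$
\lambda_p=p^{\frac{k-1}2}+p^{-\frac{k-1}2}\ge\sqrt p\,(1+1/p)
\quad\text{for all primes }p\equiv1\pmod{6N'}.
$$
The product of $1+1/p$ over these primes diverges, so $\lambda_n/\sqrt n$
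would be unbounded. Thus (F2) applies to every $L^*$ that occurs, and by
Lemma~\ref{lem:rigid} they all coincide. Consequently $BL=QL^*$ for a
single primitive series $L^*$ and some Dirichlet polynomial $Q$. In other
words,
\begin{equation}\label{eq:last}
B(s)\prod_{p\mid6N}\bigl(1-\mu_pp^{-s}+\omega(p)p^{-2s}\bigr)
=Q(s)\prod_{p\mid6N}\bigl(1-\lambda_pp^{-s}+\xi(p)p^{-2s}\bigr).
\end{equation}

Suppose that the Euler factor of $L$ at some $p\mid6N$ had a pole $s_0$
with $\Re(s_0)\ge\frac12$. By \eqref{eq:last} and (F2), $B$ would vanish
at $s_0+2\pi im/\log p$ for every $m\in\Z$. Two of these points would be
zeros of the same factor $1-6^{\rho_j-s}$, making $\log6/\log p$
rational. That is impossible, as $6$ is not a prime power.

Lemma~\ref{lem:rigid} therefore applies to $L$ and $L^*$, and shows that
$L=L^*$ and $N=M$. Comparing Euler factors gives $\xi=\omega$. If $L^*$
is Eisenstein then $k=1$ and we have (i); if it is cuspidal then we have
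(ii).\qed

\end{document}
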